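\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bB{\mathbb{B}}
\newcommand\bR{\mathbb{R}}
\newcommand\bS{\mathbb{S}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cL{\mathcal{L}}
\newcommand\cR{\mathcal{R}}
\newcommand\eps{\varepsilon}
\newcommand\tr{\operatorname{tr}}

\begin{document}

\title[On strong solutions: a short proof]
{On strong solutions of It\^o's equations with Morrey
diffusion gradient and drift: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Krylov's theorem on strong existence and
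conditional pathwise uniqueness for time inhomogeneous It\^o
equations with drift and diffusion gradient in Morrey classes.
The mollification parameter is treated as an additional space
variable. One energy estimate then shows that the solutions of
the mollified equations form a Cauchy family.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a new proof of the main theorem of Krylov
\cite{Kr_strong}, which concerns It\^o equations whose
coefficients have singularities of critical order.

Fix integers $d_1\geq d\geq3$ and a number $\delta\in(0,1]$, and
write $\bS_\delta$ for the symmetric $d\times d$ matrices with
spectrum in $[\delta,\delta^{-1}]$. Our coefficients are Borel
functions $b$ and $\sigma$ of $(t,x)\in\bR^{d+1}$, with values in
$\bR^d$ and in the $d\times d_1$ matrices, such that
$a:=\sigma\sigma^*\in\bS_\delta$ everywhere. Given a
$d_1$-dimensional Wiener process $w_s$ relative to a complete
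filtration $\{\cF_s\}$ on $(\Omega,\cF,P)$, we consider
\begin{equation}\label{sde}
x_s=x+\int_0^s\sigma(t+u,x_u)\,dw_u+\int_0^s b(t+u,x_u)\,du .
\end{equation}
A solution is a continuous $\cF_s$-adapted process for which,
almost surely, the last integral converges absolutely and
\eqref{sde} holds for all $s\geq0$. It is \emph{strong} if it is
adapted to the completed filtration $\{\cF^w_s\}$ of $w$.

For subcritical coefficients, strong solvability is usually proved
by removing the drift with Zvonkin's change of variables
\cite{Zv}; see Veretennikov \cite{Ve} and Krylov and R\"ockner
\cite{KR}. For critical drifts and constant $\sigma$, Beck,
Flandoli, Gubinelli, and Maurelli \cite{BFGM} obtained it for
almost every starting point. Two methods have since reached every
starting point.

The first is Krylov's. It rests on a criterion of Veretennikov and
Krylov \cite{VK}, by which a solution is strong when the remainders
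in its Wiener chaos expansion tend to zero. It was developed in
\cite{Kr_Ld}, \cite{Kr_hom}, \cite{Kr_strong}; see also the book
\cite{Kr_book}. In \cite{Kr_strong} it requires parabolic theory in
Morrey--Sobolev spaces and two passages to the limit in the terms
of the expansion.

The second method, due in this setting to R\"ockner and Zhao
\cite{RZ}, estimates the Malliavin derivatives of smooth
approximations and applies a compactness criterion on Wiener space.
Kinzebulatov and Madou \cite{KM} extended it to form-bounded
drifts, and Boutiah and Kinzebulatov \cite{BK} to driftless
equations with variable $\sigma$ that is H\"older continuous in
time. The work closest to ours is that of Luo and Zhao \cite{LZ},
who allow a square matrix $\sigma$ with form-bounded $b$ and
$D\sigma$. They bound tensor moments of the Jacobian of the inverse
flow by weighted energy estimates, pass from these to the Malliavin
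derivatives and their translates in time, and apply an extended
compactness criterion. They also construct a flow of
homeomorphisms, which we do not attempt. Their uniqueness class is
different from that of \cite{Kr_strong}.

We show directly that the approximations converge. Let $x^\eps_s$
solve the equation with coefficients mollified in $x$ at a scale
proportional to $\eps$. We regard $\eps$ as one more coordinate of
the starting point, a coordinate which does not move. The
$\eps$-derivative of the mollified $\sigma$ is an average of
$D\sigma$, and the $\eps$-derivative of the mollified $b$ is the
divergence of an average of $b$. The energy estimate for the
gradient of the flow uses only these two properties of the
derivatives of the coefficients. It therefore bounds the derivative
in $\eps$ together with those in $x$, and Morrey's embedding in the
variables $(\eps,x)$ gives, at every starting point,
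\[
E|f(x^\eps_s)-f(x^{\eps'}_s)|^2
\leq N|\eps-\eps'|\,\|Df\|^2_{L_{2d+2}}.
\]
Chaos expansions, Malliavin calculus, compactness arguments, and a
prior construction of weak solutions all become unnecessary.

We have not seen this use of the mollification parameter in the
literature on \eqref{sde}, although extending a function to a
half-space by mollification is an old device of trace theory. The
other ingredients are known. Energy estimates for moments of
derivatives go back to \cite{BFGM} and are central in \cite{LZ}.
Kolmogorov's equation for a solution coupled with its derivative is
used in \cite{Kr_Ld}, \cite{Kr_hom}. Stability with respect to
negative norms of the drift was proved in the subcritical case by
Galeati and Ling \cite{GL}. Section \ref{sec aux} adapts arguments
of \cite{Kr_weak} and \cite{SV}, and the last step of the
uniqueness proof is a version of Cherny's theorem \cite{Ch}; compare
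Section 5 of \cite{Kr_weak}.

Apart from textbook analysis and stochastic calculus, we take three
results without proof and state them where they are used: the
Chiarenza--Frasca inequality, the Dong--Kim estimate, and Aronson's
bound for equations with bounded coefficients.

A typical example covered by the theorem is
\[
\sigma(x)=(\delta^{ij})+\beta\,\frac{xx^*}{|x|^2},\qquad
b(t,x)=-\beta\,\frac{x}{|x|^2}+c(t,x)\qquad(0/0:=0),
\]
where $|\beta|$ is small and $|c|$ is dominated by a square
integrable function of $t$. The solution may start at the origin.

Our notation is as follows. We write $D_i=\partial/\partial x^i$,
$D_{ij}=D_iD_j$, $Du=(D_iu)$, $D^2u=(D_{ij}u)$, and sum over
repeated indices. The Euclidean norm of any array is $|\cdot|$.
The open ball with center $x$ and radius $r$ is $B_r(x)$,
$B_r=B_r(0)$, and $\bB_r$ is the family of all balls of radius $r$.
The mean of $g$ over a ball $B$ is $\fint_Bg\,dx$ or $(g)_B$. We
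put $L_p=L_p(\bR^d)$ and
\[
\|f\|_{L_{p,q}}=\Big(\int_\bR\|f(t,\cdot)\|_{L_p}^q\,dt\Big)^{1/q},
\qquad
[g]_{p,\rho}=\sup_{r\leq\rho}\,\sup_{B\in\bB_r}
r\Big(\fint_B|g|^p\,dx\Big)^{1/p}.
\]
The space $W^{1,2}_{p,q}$ consists of the functions on $\bR^{d+1}$
with $u,Du,D^2u,\partial_tu\in L_{p,q}$. Finally, we fix a function
$\chi\in C_0^\infty(B_1)$ with $0\leq\chi\leq1$ and $\chi=1$ on
$B_{1/2}$, and set $\chi_R(x)=\chi(x/R)$.

\section{Setting and main result}\label{sec main}

As in \cite{Kr_strong}, the exponents are
\begin{equation}\label{exponents}
\begin{gathered}
p_{D\sigma}\in(2,d],\qquad p_b\in(2\vee(d/2),d],\\
p_0\in(2,p_b),\qquad q_0\in(1,\infty),\qquad
\frac d{p_0}+\frac2{q_0}<2 .
\end{gathered}
\end{equation}
A norm $\|\cdot\|$ without a subscript is always that of
$L_{p_0,q_0}$. The following assumption contains a parameter
$\gamma\in(0,1]$.

\begin{assumption}\label{ass}
The Sobolev derivative $D\sigma(t,\cdot)$ exists for every $t$.
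There are a number $\rho\in(0,1]$, a finite nonnegative Borel
function $h\in L_2(\bR)$, and Borel decompositions
$D\sigma=(D\sigma)_M+(D\sigma)_\infty$ and $b=b_M+b_\infty$
such that, for all $t$ and $x$,
\[
[(D\sigma)_M(t,\cdot)]_{p_{D\sigma},\rho}\leq\gamma,\qquad
[b_M(t,\cdot)]_{p_b,\rho}\leq\gamma,
\]
\[
|(D\sigma)_\infty(t,x)|+|b_\infty(t,x)|\leq h(t).
\]
\end{assumption}

\begin{definition}
A solution $y_s$ of \eqref{sde} is \emph{regular} if
$\int_0^Tf(s,y_s)\,ds<\infty$ (a.s.) for every $T<\infty$ and every
Borel $f:\bR^{d+1}\to[0,\infty]$ with $\|f\|<\infty$.
\end{definition}

Regularity is preserved when $P$ is replaced with an equivalent
measure.

\begin{theorem}\label{main}
There is $\gamma\in(0,1]$, depending only on $d$, $d_1$, $\delta$,
$p_{D\sigma}$, $p_b$, $p_0$, $q_0$, such that under Assumption
\ref{ass} the following holds for every $(t,x)\in\bR^{d+1}$.

{\rm(i)} Equation \eqref{sde} has a strong solution $x_s$ such
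that, for any $T<\infty$ and $m=1,2,\dots$, there is a constant $N$
for which
\begin{equation}\label{occupation}
E\Big(\int_0^Tf(s,x_s)\,ds\Big)^m\leq N\|f\|^m
\quad\text{for all Borel }f\geq0 .
\end{equation}

{\rm(ii)} Every regular solution of \eqref{sde} with the same $w$
and $(t,x)$ coincides with $x_\cdot$ (a.s.). In particular, this is
true of every solution that satisfies \eqref{occupation} with $m=1$
for all $T$.
\end{theorem}

\begin{remark}
Theorem \ref{main} contains the main result of \cite{Kr_strong},
Theorem 2.4 there. In the notation of that paper, take
$\rho=1\wedge\rho_{D\sigma}\wedge\rho_b$,
$h=\overline{D\sigma}+\bar b$, and $\eps_0=\eps_0'=\gamma$.
Changing the coefficients on a null set of times does not affect
\eqref{sde}, so $h$ may be taken finite and Borel. Our statement is
slightly stronger in two respects: the threshold for $b_M$ does not
depend on $\rho_{D\sigma}$, and the competing solution is not
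required to satisfy any moment bound. We do not revisit the
supplementary Theorems 2.6 and 2.8 of \cite{Kr_strong}, which are
stated under additional hypotheses.
\end{remark}

Theorem \ref{main} is proved in Section \ref{sec proof}. Its
hypotheses are invariant under translations, so we take
$(t,x)=(0,0)$ in \eqref{sde}.

From now on Assumption \ref{ass} is in force. The constants $N$
depend only on $d,d_1,\delta$, and the exponents, and
``$\gamma$ is small'' means that $\gamma$ is below a positive
constant of this kind. The constants $\hat N$ may also depend on
$\rho$, $h$, and $T$; they remain valid when $h$ is replaced with a
smaller function. The constants $K$ may depend, in addition, on
$\gamma$ and on the mollification parameter.

\section{Auxiliary results}\label{sec aux}

In this section we only require $a\in\bS_{\delta/4}$, so that the
results will also apply to the mollified coefficients.

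\begin{lemma}\label{lemma CF}
If $1<p<p_1\leq d$ and $u,Du\in L_p$, then
\[
\|gu\|_{L_p}\leq N(d,p,p_1)\,[g]_{p_1,\rho}
\big(\|Du\|_{L_p}+\rho^{-1}\|u\|_{L_p}\big).
\]
\end{lemma}

\begin{proof}
The theorem of Chiarenza and Frasca \cite{CF} states that
\[
\|gu\|_{L_p}\leq N(d,p,p_1)[g]_{p_1,\infty}\|Du\|_{L_p}.
\]
Since $p_1\leq d$, we have
$[gI_{B_\rho(z)}]_{p_1,\infty}\leq[g]_{p_1,\rho}$. Apply the theorem
to $gI_{B_\rho(z)}$ and $u\chi_\rho(\cdot-z)$, take $p$th powers,
and integrate over $z\in\bR^d$.
\end{proof}

By Poincar\'e's inequality, for $r\leq\rho$ and $B\in\bB_r$ we have
at each time $t$
\begin{equation}\label{poincare}
\fint_B\big(|\sigma-(\sigma)_B|+|a-(a)_B|\big)\,dx
\leq Nr\fint_B|D\sigma|\,dx\leq N\big(\gamma+rh(t)\big).
\end{equation}

We use the following case of Theorem 6.3 of Dong and Kim
\cite{DK}. There are $\theta>0$ and $\lambda_0,N_0\geq1$, depending
only on $d,\delta,p_0,q_0$, with this property. Suppose that a Borel
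$\bS_{\delta/4}$-valued function $a$ satisfies
\begin{equation}\label{osc}
r^{-2}\int_t^{t+r^2}\fint_B|a(s,x)-(a(s,\cdot))_B|\,dx\,ds\leq\theta
\end{equation}
for all $t$, $r\leq r_a$, and $B\in\bB_r$. Then for
$\lambda\geq\lambda_0r_a^{-2}$ and $u\in W^{1,2}_{p_0,q_0}$
\begin{equation}\label{DK}
\|\partial_tu\|+\|D^2u\|+\sqrt\lambda\|Du\|+\lambda\|u\|
\leq N_0\|\lambda u-\partial_tu-\tfrac12a^{ij}D_{ij}u\|.
\end{equation}
The constants do not depend on $r_a$, because a parabolic dilation
reduces the statement to $r_a=1$. Set
\[
\cL=\partial_t+\tfrac12a^{ij}D_{ij}+b^i_MD_i .
\]

\begin{lemma}\label{lemma resolvent}
If $\gamma$ is small, there is $\lambda\in[1,\hat N]$ such that
$\lambda-\cL$ is an isomorphism of $W^{1,2}_{p_0,q_0}$ onto
$L_{p_0,q_0}$. If $\cR$ is its inverse, then $\cR f$ is continuous
and $\sup|\cR f|\leq\hat N\|f\|$.
\end{lemma}

\begin{proof}
By \eqref{poincare}, for $r\leq\rho$ the left side of \eqref{osc}
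is at most
\[
N\gamma+N\Big(\int_t^{t+r^2}h^2\,ds\Big)^{1/2}.
\]
Thus \eqref{osc} holds for small $\gamma$, with some $r_a\leq\rho$
depending on $h$. Take $\lambda=\lambda_0r_a^{-2}$. Then
$\rho^{-1}\leq\sqrt\lambda$, and Lemma \ref{lemma CF} with $p=p_0$,
$p_1=p_b$ gives
\[
\|b^i_MD_iu\|\leq N\gamma\big(\|D^2u\|+\sqrt\lambda\|Du\|\big).
\]
For small $\gamma$, the left side of \eqref{DK} is therefore at
most $2N_0\|(\lambda-\cL)u\|$. The same is true of the operators
$\mu\cL+(1-\mu)(\partial_t+\frac12\Delta)$, $\mu\in[0,1]$, and the
method of continuity proves the first assertion.

For $u\in C_0^\infty(\bR^{d+1})$ we have
\[
u(t,\cdot)=\int_0^\infty
e^{-s}e^{s\Delta}(u-\partial_tu-\Delta u)(t+s,\cdot)\,ds .
\]
The norm of $e^{s\Delta}:L_{p_0}\to L_\infty$ is at most
$Ns^{-d/(2p_0)}$, and \eqref{exponents} says that
\begin{equation}\label{kernel}
s^{-d/(2p_0)}\in L_{q_0/(q_0-1)}(0,1).
\end{equation}
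By H\"older's inequality and density, $W^{1,2}_{p_0,q_0}$ embeds in
the space of bounded continuous functions. This proves the second
assertion.
\end{proof}

\begin{lemma}\label{lemma regular}
Let $\gamma$ be as in Lemma \ref{lemma resolvent}. Then every
regular solution satisfies \eqref{occupation} with a constant
$\hat N(m)$. All regular solutions, on whatever probability spaces,
have the same distribution.
\end{lemma}

\begin{proof}
Let $y_s$ be a regular solution, and suppose first that
$b_\infty=0$. Let $f$ be a bounded Borel function with compact
support, and let $u=\cR f$. Choose $u_n\in C_0^\infty(\bR^{d+1})$
tending to $u$ in $W^{1,2}_{p_0,q_0}$ so fast that the functions
$f_n=(\lambda-\cL)u_n$ satisfy $\sum_n\|f_n-f\|<\infty$. By It\^o's
formula,
\[
M^n_t=e^{-\lambda t}u_n(t,y_t)+\int_0^te^{-\lambda s}f_n(s,y_s)\,ds
\]
is a continuous local martingale. Define $M_t$ in the same way from
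$u$ and $f$. We have $u_n\to u$ uniformly, and regularity applies
to $\sum_n|f_n-f|$. Hence $M^n\to M$ uniformly on finite intervals
(a.s.). Since $M$ is bounded, stopping $M^n$ when $|M^n-M|$ reaches
$1$ and letting $n\to\infty$ shows that $M$ is a martingale. Thus
\[
E\Big[\int_t^\infty e^{-\lambda s}f(s,y_s)\,ds\Bigm|\cF_t\Big]
=e^{-\lambda t}\cR f(t,y_t).
\]
Iterating, we obtain for bounded Borel $f_1,\dots,f_m$ with compact
support
\begin{multline}\label{iterated}
E\int_{0<s_1<\dots<s_m}e^{-\lambda s_m}
\prod_{i=1}^mf_i(s_i,y_{s_i})\,ds_1\cdots ds_m\\
=\cR\big(f_1\cR(f_2\cdots\cR f_m)\big)(0,0).
\end{multline}
With all $f_i=f\geq0$, this gives \eqref{occupation} with the
constant $m!\,e^{\lambda T}\hat N^m$. Monotone convergence extends
it to all Borel $f\geq0$. Also, the right side of \eqref{iterated}
does not depend on the solution. Taking each $f_i$ to be a product
of a function of $s$ and a function $g_i\in C_0^\infty(\bR^d)$, we
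see that $E\prod_ig_i(y_{s_i})$ is determined for almost all
$s_1<\dots<s_m$, and by continuity for all of them. So the
distribution of $y_\cdot$ is determined.

In the general case set $\kappa_s=(\sigma^*a^{-1}b_\infty)(s,y_s)$,
so that $|\kappa_s|\leq Nh(s)$. By Girsanov's theorem
$\tilde w_t=w_t+\int_0^t\kappa_s\,ds$ is a Wiener process under a
measure $\tilde P$ equivalent to $P$, with
\[
Z:=\frac{dP}{d\tilde P}
=\exp\Big(\int_0^\infty\kappa_s^*\,d\tilde w_s
-\frac12\int_0^\infty|\kappa_s|^2\,ds\Big),\qquad
\tilde EZ^2\leq\hat N .
\]
Under $\tilde P$ the process $y_s$ is a regular solution of the
equation with drift $b_M$. The first part of the proof, with $2m$
in place of $m$, and Cauchy's inequality give \eqref{occupation}.
Finally,
\[
\kappa_s^*\,d\tilde w_s
=(b_\infty^*a^{-1})(s,y_s)\big(dy_s-b_M(s,y_s)\,ds\big).
\]
Hence the $\tilde P$-distribution of $y_\cdot$, which is unique,
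determines that of $(y_\cdot,Z)$, and with it the $P$-distribution
of $y_\cdot$.
\end{proof}

\section{Differentiating with respect to the mollification
parameter}\label{sec eps}

Fix a nonnegative $\zeta\in C_0^\infty(B_1)$ with unit integral.
For $\eps\in(0,1)$ and a function $g(t,x)$ put
\[
g^{(\eps)}(t,x)=\int_{\bR^d}g\big(t,x-\eps\ell(t)y\big)\zeta(y)\,dy,
\qquad \ell(t)=\frac{\gamma\rho}{1+h(t)} .
\]
The factor $\ell(t)$ keeps the mollified diffusion nondegenerate at
the times when $h$ is large.

\begin{lemma}\label{lemma moll}
If $\gamma$ is small, then
$a^\eps:=\sigma^{(\eps)}\sigma^{(\eps)*}\in\bS_{\delta/4}$, and
$\sigma^{(\eps)},b^{(\eps)}$ satisfy Assumption \ref{ass} with the
same $\gamma,\rho,h$. Moreover,
\begin{equation}\label{lip}
|D\sigma^{(\eps)}|+|b^{(\eps)}|\leq N(\eps\rho)^{-1}(1+h),\qquad
|Db^{(\eps)}|\leq K(1+h)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Assumption \ref{ass} is inherited by Minkowski's inequality. Fix
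$(t,x)$, and let $r=\eps\ell(t)$ and $B=B_r(x)$. Then $r\leq\rho$
and $rh(t)\leq\gamma$. By \eqref{poincare},
\[
\fint_B|\sigma(t,y)-\sigma^{(\eps)}(t,x)|\,dy
\leq N\fint_B|\sigma-(\sigma)_B|\,dy\leq N\gamma .
\]
So for a unit vector $\xi$ and small $\gamma$ we have
$|\sigma^{(\eps)*}\xi|\geq\sqrt\delta-N\gamma\geq\sqrt\delta/2$.
The bound $|\sigma^{(\eps)*}\xi|\leq\delta^{-1/2}$ follows by
convexity. Finally, \eqref{lip} follows from
$\fint_B(|D\sigma|+|b|)\,dy\leq2\gamma/r+h(t)$.
\end{proof}

We assume from now on that $\gamma$ is small enough for Lemmas
\ref{lemma resolvent} and \ref{lemma moll}. Since $(1+h)^2$ is
locally integrable, \eqref{lip} and It\^o's theorem show that the
equation
\[
x_s=x+\int_t^s\sigma^{(\eps)}(u,x_u)\,dw_u
+\int_t^sb^{(\eps)}(u,x_u)\,du,\qquad s\geq t\geq0,
\]
has a unique solution $x^\eps_{t,s}(x)$. These solutions are strong
and have the strong Markov property. We write
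$x^\eps_s=x^\eps_{0,s}(0)$.

\begin{remark}\label{remark trunc}
The case of unbounded $h$ can be approximated by that of bounded
$h$. At the times when $h(t)>n$, replace $\sigma$ with the constant
matrix $(\delta^{ik})$ and $b$ with zero. The new coefficients
satisfy Assumption \ref{ass} with $hI_{h\leq n}$ in place of $h$,
and their mollifications agree with the old ones where $h\leq n$.
Let $x^{\eps,n}_{t,s}(x)$ be the corresponding solutions. By It\^o's
formula and \eqref{lip}, the function
$e_n(s)=E|x^{\eps,n}_{t,s}(x)-x^\eps_{t,s}(x)|^2$ satisfies
\[
e_n(s)\leq K\int_t^s(1+h(u))^2\big(e_n(u)+I_{h(u)>n}\big)\,du ,
\]
with $K$ independent of $n$. By Gronwall's inequality,
$e_n(s)\to0$ as $n\to\infty$.
\end{remark}

The next theorem is the main step of the paper.

\begin{theorem}\label{theorem cauchy}
If $\gamma$ is small, then for all $\eps,\eps'\in(0,1)$,
$0\leq t\leq s\leq T$, $x\in\bR^d$, and $f\in C_0^\infty(\bR^d)$
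\begin{equation}\label{cauchy}
E\big|f(x^\eps_{t,s}(x))-f(x^{\eps'}_{t,s}(x))\big|^2
\leq\hat N|\eps-\eps'|\,\|Df\|^2_{L_{2d+2}} .
\end{equation}
\end{theorem}

\begin{proof}
By Remark \ref{remark trunc} we may assume that $h$ is bounded. Fix
$s$ and $f$. Write $D_0=\partial/\partial\eps$. Greek indices run
over $0,\dots,d$, the indices $i,j,l$ over $1,\dots,d$, and $k$ over
$1,\dots,d_1$. As before, $D$ is the gradient in $x$ alone.

\emph{Step 1. The derivatives of the coefficients.}
For $\zeta_r(x)=r^{-d}\zeta(x/r)$ one has
$\partial\zeta_r/\partial r=-D_j(r^{-1}x^j\zeta_r)$. Therefore
\begin{equation}\label{key}
\begin{aligned}
D_0\sigma^{(\eps)}(t,x)
&=-\ell\int_{\bR^d}y^j(D_j\sigma)(t,x-\eps\ell y)\zeta(y)\,dy,\\
D_0b^{(\eps)}(t,x)
&=-D_j\Big(\ell\int_{\bR^d}y^j\,b(t,x-\eps\ell y)\zeta(y)\,dy\Big).
\end{aligned}
\end{equation}
Let $S^k$ and $A$ be the $(d+1)\times(d+1)$ matrices whose $0$th
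rows vanish and whose other entries are
\[
S^k_{i\alpha}=D_\alpha\sigma^{(\eps)ik},\qquad
A_{i\alpha}=D_\alpha b^{(\eps)i}.
\]
Put $g=(|D\sigma|+|b|)^{(\eps)}$. We have $\ell\leq1$, and
$|y|\leq1$ on the support of $\zeta$. So \eqref{key} and the
identity $D_lb^{(\eps)}=D_j(\delta^{jl}b^{(\eps)})$ show that, for
certain matrices $G^j$,
\begin{equation}\label{structure}
A=D_jG^j,\qquad |G^j|+|S^k|+|b^{(\eps)}|+|Da^\eps|\leq Ng .
\end{equation}
Also $g\leq|(D\sigma)_M|^{(\eps)}+|b_M|^{(\eps)}+h$. Minkowski's
inequality and Lemma \ref{lemma CF} with $p=2$ give, at each time
$t$ and for any $v$ with $v,Dv\in L_2$,
\begin{equation}\label{form}
\|gv\|_{L_2}^2\leq N\gamma^2\|Dv\|_{L_2}^2
+N\big(\rho^{-2}+h^2(t)\big)\|v\|_{L_2}^2 .
\end{equation}

\emph{Step 2. A closed system.}
Since $h$ is bounded, $\sigma^{(\eps)}$, $b^{(\eps)}$, and all their
derivatives in $(\eps,x)$ are bounded in $(t,x)$, locally uniformly
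in $\eps$. The classical theory therefore applies (\cite{Kr_control},
Chapter 2; \cite{Ku}, Chapter 4). The solution $x^\eps_{t,s}(x)$ is
infinitely differentiable in $(\eps,x)$ as an element of
$L_n(\Omega)$ for every $n$. Its derivatives satisfy the formally
differentiated equations, and their moments are bounded uniformly
in $t\leq s$ and $x$. Set
\[
\phi(t,\eps,x)=f(x^\eps_{t,s}(x)),\qquad
V_{\alpha\beta}(t,\eps,x)=E\,D_\alpha\phi\,D_\beta\phi .
\]
All derivatives of $\phi$ vanish unless $x^\eps_{t,s}(x)$ lies in
the support of $f$, and the coefficients are bounded. Hence $V$ and
its $x$-derivatives decrease faster than any power of $|x|$,
uniformly in $t$.

Fix $\eps$. For $\eta\in\bR^{d+1}$ let $x_u=x^\eps_{t,u}(x)$ and
$\eta_u=(\eta^0,\eta^\alpha D_\alpha x^\eps_{t,u}(x))\in\bR^{d+1}$.
Then
\[
d\eta_u=S^k(u,x_u)\eta_u\,dw^k_u+A(u,x_u)\eta_u\,du,\qquad
\eta_t=\eta ,
\]
so that $(x_u,\eta_u)$ is a diffusion process, and
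\[
\eta^*V(t,\eps,x)\eta=E\big(\eta^i_sD_if(x_s)\big)^2 .
\]
Kolmogorov's backward equation for this function of $(t,x,\eta)$
equates a quadratic form in $\eta$ to zero. Its matrix gives
\begin{multline}\label{system}
\partial_tV+\tfrac12a^{\eps,ij}D_{ij}V+b^{(\eps)i}D_iV
+\sigma^{(\eps)jk}\big(S^{k*}D_jV+(D_jV)S^k\big)\\
+S^{k*}VS^k+A^*V+VA=0
\end{multline}
for $t<s$, and $|V|=|Df|^2$ at $t=s$. The equation is understood in
the form integrated over time. In that form its usual derivation,
by the Markov property and It\^o's formula on the intervals of a
fine partition, needs no continuity of the coefficients in $t$.

\emph{Step 3. The energy estimate.}
Put $p=d+1$ and
\[
W=|V|^{p-2}V,\qquad v=|V|^{p/2},\qquad J=|V|^{p/2-1}|DV| .
\]
With $\langle\cdot,\cdot\rangle$ denoting the entrywise scalar
product of matrices, we have
\[
|Dv|\leq NJ,\qquad |W|\,|DV|+|DW|\,|V|\leq NvJ,\qquad
a^{\eps,ij}\langle D_iW,D_jV\rangle\geq\tfrac\delta4J^2 .
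\]
The last inequality holds because
$D_iW=|V|^{p-2}D_iV+(p-2)|V|^{p-4}\langle V,D_iV\rangle V$.

Take the scalar product of \eqref{system} with $W$ and integrate
over $\bR^d$. Integrate by parts once in the term with $D_{ij}V$
and once in the two terms with $A=D_jG^j$. By \eqref{structure},
the first of these contributes at most
$\int(-\frac\delta8J^2+NgvJ)\,dx$. The term $S^{k*}VS^k$
contributes at most $N\int g^2v^2\,dx$, and each of the remaining
spatial terms at most $N\int gvJ\,dx$. Young's inequality and
\eqref{form} now give, for almost all $t$,
\begin{align*}
-\frac1p\,\frac d{dt}\|v\|_{L_2}^2
&\leq-\frac\delta{16}\|J\|_{L_2}^2+N\|gv\|_{L_2}^2\\
&\leq\Big(N_1\gamma^2-\frac\delta{16}\Big)\|J\|_{L_2}^2
+N(\rho^{-2}+h^2)\|v\|_{L_2}^2 .
\end{align*}
If $N_1\gamma^2\leq\delta/16$, Gronwall's inequality yields
\begin{equation}\label{energy}
\int_{\bR^d}|V(t,\eps,x)|^{d+1}\,dx
\leq\hat N\int_{\bR^d}|Df|^{2d+2}\,dx,\qquad \eps\in(0,1).
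\end{equation}

\emph{Step 4. Embedding.}
Fix $t$ and a random variable $\xi$ with $E\xi^2\leq1$. The
function $\psi(\eps,x)=E\,\xi\phi(t,\eps,x)$ is continuously
differentiable, and
\[
|D_0\psi|^2+|D\psi|^2\leq\tr V\leq N|V| .
\]
By \eqref{energy}, its full gradient has norm at most
$\hat N\|Df\|_{L_{2d+2}}$ in $L_{2d+2}((0,1)\times\bR^d)$. Apply
Morrey's inequality in the $(d+1)$-dimensional ball having the
segment from $(\eps,x)$ to $(\eps',x)$ as a diameter. The H\"older
exponent is $1-(d+1)/(2d+2)=1/2$, so
\[
|\psi(\eps,x)-\psi(\eps',x)|
\leq\hat N|\eps-\eps'|^{1/2}\|Df\|_{L_{2d+2}} .
\]
Taking the supremum over $\xi$ gives \eqref{cauchy}.
\end{proof}

\begin{lemma}\label{lemma bounds}
Let $\gamma$ be as in Theorem \ref{theorem cauchy}. For all
$\eps\in(0,1)$, $R\geq1$, and Borel $f\geq0$,
\begin{equation}\label{occ eps}
E\int_0^Tf(s,x^\eps_s)\,ds\leq\hat N\|f\| ,
\end{equation}
\begin{equation}\label{tail}
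P\Big(\sup_{s\leq T}|x^\eps_s|>R\Big)\leq\hat NR^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to check \eqref{occ eps} for continuous $f$ with compact
support, since then the measure defined by its left side has a
density in the dual of $L_{p_0,q_0}$. By Remark \ref{remark trunc}
we may therefore assume that $h$ is bounded. In that case the
generator of $x^\eps_s$ is a uniformly elliptic operator in
divergence form with bounded coefficients. By Aronson's estimate
\cite{Ar}, $x^\eps_s$ has a density bounded by $Ks^{-d/2}$ for
$s\leq T$. The norm of this density in $L_{p_0/(p_0-1)}$ is at most
$Ks^{-d/(2p_0)}$, so \eqref{kernel} and H\"older's inequality show
that $x^\eps_s$ is regular. Lemmas \ref{lemma regular} and
\ref{lemma moll} now give \eqref{occ eps} with a constant
independent of $\eps$.

To prove \eqref{tail}, let $u(t,x)=E\chi_R(x^\eps_{t,T}(x))$. We
have $\|D\chi_R\|_{L_{2d+2}}\leq NR^{-1/2}$ and
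$|D\chi_R|\leq NR^{-1}$. By \eqref{lip}, the solution with
$\eps=1/2$ satisfies $E|x^{1/2}_{t,T}(x)-x|\leq\hat N$. Hence
\eqref{cauchy} with $\eps'=1/2$ yields
\[
|u(t,x)-\chi_R(x)|\leq\hat NR^{-1/2},\qquad t\leq T,\quad x\in\bR^d .
\]
Let $\tau$ be the first exit time of $x^\eps_s$ from $B_R$. By the
strong Markov property,
\[
1-\hat NR^{-1/2}\leq u(0,0)
=Eu(\tau\wedge T,x^\eps_{\tau\wedge T})
\leq P(\tau>T)+\hat NR^{-1/2},
\]
which implies \eqref{tail}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec proof}

Take $\gamma$ small enough for Lemmas \ref{lemma resolvent} and
\ref{lemma moll} and Theorem \ref{theorem cauchy}. None of these
restrictions involves $\rho$ or $h$.

\medskip
\emph{Existence.}
Apply \eqref{cauchy} to $f(x)=x^i\chi_{2R}(x)$ and use
\eqref{tail}. We find that $x^\eps_s-x^{\eps'}_s\to0$ in
probability as $\eps,\eps'\downarrow0$, uniformly in $s\leq T$.
Hence there is a process $x_s$, progressively measurable relative
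to $\{\cF^w_s\}$, such that $x^\eps\to x$ in measure on
$\Omega\times(0,T)$ for every $T$. Along a sequence the convergence
holds almost everywhere. By Fatou's lemma $x_s$ satisfies
\eqref{tail}, with the essential supremum, and \eqref{occ eps},
which again needs to be checked only for continuous $f$.

Let $g$ be any of the functions $\sigma$, $b_M$, and
$b_\infty/(1+h)$. We claim that
\begin{equation}\label{conv}
\int_0^T|g^{(\eps)}(s,x^\eps_s)-g(s,x_s)|\,ds\to0
\quad\text{in probability.}
\end{equation}
Fix $R\geq1$ and let $I$ be the indicator of
$(0,T)\times\bar B_R$. The norms of $g(s,\cdot)$ in
$L_{p_0}(B_{R+1})$ are bounded in $s$, so
$\|I(g^{(\eps)}-g)\|\to0$ by dominated convergence. Let $\tilde g$
be bounded and continuous. Off an event of probability at most
$\hat NR^{-1/2}$, the integral in \eqref{conv} is dominated by
\[
\int_0^T\Big[\big(I|g^{(\eps)}-\tilde g|\big)(s,x^\eps_s)
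+|\tilde g(s,x^\eps_s)-\tilde g(s,x_s)|
+\big(I|\tilde g-g|\big)(s,x_s)\Big]\,ds .
\]
By \eqref{occ eps}, the upper limit of the expectation of this
expression as $\eps\downarrow0$ is at most
$\hat N\|I(g-\tilde g)\|$. This is arbitrarily small for a suitable
$\tilde g$, and letting $R\to\infty$ proves \eqref{conv}.

The functions $\sigma$ and $b_\infty/(1+h)$ are bounded, so for them
\eqref{conv} also holds with the integrand squared. Since
$1+h\in L_2(0,T)$, Cauchy's inequality then gives \eqref{conv} for
$g=b_\infty$. Consequently $x^\eps_s$ converges in probability,
uniformly on finite intervals, to
\[
\int_0^s\sigma(u,x_u)\,dw_u+\int_0^sb(u,x_u)\,du .
\]
This continuous $\cF^w_s$-adapted process equals $x_s$ for almost
all $(\omega,s)$, so it is a strong solution. We denote it again by
$x_s$. It satisfies \eqref{occ eps} and is therefore regular. Lemma
\ref{lemma regular} gives \eqref{occupation} for all $m$, which
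proves (i).

\medskip
\emph{Uniqueness.}
Let $y_s$ be a regular solution with the same $w$. For a nonrandom
Borel $c\in L_2(\bR;\bR^{d_1})$ put
\[
\cE_c=\exp\Big(\int_0^\infty c_s^*\,dw_s
-\frac12\int_0^\infty|c_s|^2\,ds\Big).
\]
Under the measure $\cE_c\,dP$, both $x_s$ and $y_s$ are regular
solutions of the equation with drift $b+\sigma c$. This drift
satisfies Assumption \ref{ass} with the same $\gamma$ and with
$h+N|c|$ in place of $h$. By Lemma \ref{lemma regular},
\[
E\,\cE_cF(y_\cdot)=E\,\cE_cF(x_\cdot)
\]
for every bounded Borel function $F$ on $C([0,\infty),\bR^d)$. The
variables $\cE_c$ span a dense subspace of
$L_2(\Omega,\cF^w_\infty,P)$, and $F(x_\cdot)$ is
$\cF^w_\infty$-measurable. Hence
$E[F(y_\cdot)\mid\cF^w_\infty]=F(x_\cdot)$. Since also
$EF^2(y_\cdot)=EF^2(x_\cdot)$, we get
\[
E\big(F(y_\cdot)-F(x_\cdot)\big)^2=EF^2(y_\cdot)-EF^2(x_\cdot)=0 .
\]
Taking $F$ in a countable family that separates paths, we conclude
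that $x_\cdot=y_\cdot$ (a.s.). This proves (ii). \qed

\begin{remark}
The proof also gives a rate of approximation. Letting
$\eps'\downarrow0$ in \eqref{cauchy}, we obtain for
$f\in C_0^\infty(\bR^d)$
\[
\sup_{s\leq T}E|f(x^\eps_s)-f(x_s)|^2
\leq\hat N\eps\,\|Df\|^2_{L_{2d+2}} .
\]
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ar} D.G. Aronson, \emph{Non-negative solutions of linear
parabolic equations}, Ann. Scuola Norm. Sup. Pisa (3) 22 (1968),
607--694.

\bibitem{BFGM} L. Beck, F. Flandoli, M. Gubinelli, and M. Maurelli,
\emph{Stochastic ODEs and stochastic linear PDEs with critical
drift: regularity, duality and uniqueness}, Electron. J. Probab. 24
(2019), paper no. 136.

\bibitem{BK} S.E. Boutiah and D. Kinzebulatov, \emph{Strong
solutions of SDEs with critical discontinuities in diffusion
coefficients}, arXiv:2608.28528.

\bibitem{Ch} A.S. Cherny, \emph{On the uniqueness in law and the
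pathwise uniqueness for stochastic differential equations}, Theory
Probab. Appl. 46 (2002), 406--419.

\bibitem{CF} F. Chiarenza and M. Frasca, \emph{A remark on a paper
by C. Fefferman}, Proc. Amer. Math. Soc. 108 (1990), 407--409.

\bibitem{DK} H. Dong and D. Kim, \emph{On $L_p$-estimates for
elliptic and parabolic equations with $A_p$ weights}, Trans. Amer.
Math. Soc. 370 (2018), 5081--5130.

\bibitem{GL} L. Galeati and C. Ling, \emph{Stability estimates for
singular SDEs and applications}, arXiv:2208.03670.

\bibitem{KM} D. Kinzebulatov and K.R. Madou, \emph{Strong solutions
of SDEs with singular (form-bounded) drift via R\"ockner--Zhao
approach}, arXiv:2306.04825.

\bibitem{Kr_control} N.V. Krylov, \emph{Controlled diffusion
processes}, Springer, 1980.

\bibitem{Kr_Ld} N.V. Krylov, \emph{On strong solutions of It\^o's
equations with $\sigma\in W^1_d$ and $b\in L_d$}, Ann. Probab. 49
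(2021), 3142--3167.

\bibitem{Kr_hom} N.V. Krylov, \emph{On strong solutions of It\^o's
equations with $D\sigma$ and $b$ in Morrey classes containing
$L_d$}, arXiv:2111.13795.

\bibitem{Kr_strong} N.V. Krylov, \emph{On strong solutions of time
inhomogeneous It\^o's equations with Morrey diffusion gradient and
drift. A supercritical case}, arXiv:2211.03719.

\bibitem{Kr_weak} N.V. Krylov, \emph{On weak and strong solutions of
time inhomogeneous It\^o's equations with VMO diffusion and Morrey
drift}, arXiv:2303.11238.

\bibitem{Kr_book} N.V. Krylov, \emph{Stochastic It\^o equations and
parabolic second-order equations with singular drift},
arXiv:2605.03236.

\bibitem{KR} N.V. Krylov and M. R\"ockner, \emph{Strong solutions of
stochastic equations with singular time dependent drift}, Probab.
Theory Related Fields 131 (2005), 154--196.

\bibitem{Ku} H. Kunita, \emph{Stochastic flows and stochastic
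differential equations}, Cambridge University Press, 1990.

\bibitem{LZ} D. Luo and G. Zhao, \emph{Strong solvability and its
failure for critical SDEs}, arXiv:2610.41128.

\bibitem{RZ} M. R\"ockner and G. Zhao, \emph{SDEs with critical time
dependent drifts: strong solutions}, arXiv:2103.05803.

\bibitem{SV} D.W. Stroock and S.R.S. Varadhan,
\emph{Multidimensional diffusion processes}, Springer, 1979.

\bibitem{Ve} A.Yu. Veretennikov, \emph{On strong solutions and
explicit formulas for solutions of stochastic integral equations},
Mat. Sb. 111(153) (1980), 434--452.

\bibitem{VK} A.Yu. Veretennikov and N.V. Krylov, \emph{On explicit
formulas for solutions of stochastic equations}, Mat. Sb. 100(142)
(1976), 266--284.

\bibitem{Zv} A.K. Zvonkin, \emph{A transformation of the phase space
of a diffusion process that removes the drift}, Mat. Sb. 93(135)
(1974), 129--149.

\end{thebibliography}

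\end{document}
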